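\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{importedtheorem}[theorem]{Imported Theorem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mA}{\mathbf{A}}\newcommand{\mB}{\mathbf{B}}\newcommand{\mC}{\mathbf{C}}
\newcommand{\mF}{\mathbf{F}}\newcommand{\mG}{\mathbf{G}}\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}\newcommand{\mM}{\mathbf{M}}\newcommand{\mP}{\mathbf{P}}
\newcommand{\mR}{\mathbf{R}}\newcommand{\mS}{\mathbf{S}}\newcommand{\mT}{\mathbf{T}}
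\newcommand{\mW}{\mathbf{W}}\newcommand{\mX}{\mathbf{X}}\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}\newcommand{\mSig}{\boldsymbol{\Sigma}}
\newcommand{\va}{\mathbf{a}}\newcommand{\vb}{\mathbf{b}}\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}\newcommand{\vh}{\mathbf{h}}\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\vw}{\mathbf{w}}\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cX}{\mathcal{X}}

\title{Every Algorithm is Exponential at Kronecker-Trace-Estimation,\\
and Annealing is Optimal for Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many queries it takes to estimate the trace of a PSD matrix $\mA$ of size $d^k\times d^k$ when every query vector must be a Kronecker product of $k$ vectors of length $d$.
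Meyer and Avron showed that the best version of Hutchinson's Estimator that they consider has cost growing like $1.33^k$ for $d=2$ and like $2^k$ for large $d$. They asked whether other algorithms can avoid exponential growth.

We give an annealing estimator whose cost grows like $\gamma_d^k$, where $\gamma_2=2/(e\ln2)<1.062$ and $\gamma_d<1.13$ for every $d$.
It only evaluates quadratic forms, and we prove that no adaptive algorithm with such queries has a smaller base.
For algorithms that see whole matrix-vector products, we prove a lower bound of $\alpha_d^k/\mathrm{poly}(k)$ with $\alpha_d>\sqrt{\gamma_d}$.
So exponential growth is unavoidable, although the best base for this stronger oracle remains open.
Unlike earlier exponential lower bounds, ours assume nothing about the conditioning or the entries of the queries.
They rest on a sharp noncommutative Khintchine inequality for Schatten exponents below $2$.
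\end{abstract}

\section{Introduction}

Many large matrices are available only through their action on vectors, and when the matrix is stored as a tensor network, only structured vectors can be handled cheaply.
The \emph{Kronecker-matrix-vector oracle model} of Meyer and Avron \cite{MA23} captures this situation.
Fix $d\ge2$ and $k\ge1$, let $D=d^k$, and call $\vx=\vx_1\otimes\cdots\otimes\vx_k$ with $\vx_i\in\C^d$ a \emph{Kronecker vector}.
An algorithm learns about a PSD matrix $\mA$ of size $D\times D$ through one of two kinds of query:
\begin{itemize}
\item a \emph{matrix-vector query} returns $\mA\vx$ for a Kronecker vector $\vx$;
\item a \emph{form query} returns $\vy^\herm\mA\vx$ for Kronecker vectors $\vx$ and $\vy$.
\end{itemize}
A matrix-vector query can of course answer a form query.
Algorithms may be randomized and adaptive, arithmetic is exact, and we count only queries.
The goal is to approximate $\tr(\mA)$ with probability at least $\frac23$.

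The standard method is Hutchinson's Estimator, which averages $\vx^\herm\mA\vx$ over independent isotropic random Kronecker vectors.
Its variance is exponential in $k$, because a tiny fraction of the vectors $\vx$ can carry almost all of the expectation.
However, the known hard inputs for this estimator are easy for other methods.
This led Meyer and Avron to suggest that a better algorithm might have no exponential dependence on $k$ at all.

We show that a much better algorithm does exist, and that every algorithm is nevertheless exponential.
For form queries, our upper and lower bounds have exactly the same base.

\subsection{Prior Work}

Meyer and Avron \cite{MA23} compute the variance of the Kronecker version of Hutchinson's Estimator.
Their best worst-case guarantee draws each $\vx_i$ from the complex sphere and needs $O((2-\frac2{d+1})^k/\eps^2)$ queries for relative error $\eps$.
We know of no smaller base in the literature.
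Against arbitrary algorithms they prove a lower bound of $\Omega(\sqrt k/\eps)$ for mean squared error, for a suitable $d$.

The closest lower bounds are due to Meyer, Swartworth and Woodruff \cite{MSW25}.
They consider adaptive algorithms whose matrix of real query vectors has condition number at most $\kappa$.
For trace estimation from quadratic forms they prove a bound of $\Omega(\min\{C_0^{k/2},C_\tau^{k/2}/(\kappa^2\sqrt\eps)\})$, with constants $C_0,C_\tau>1$.
They also treat queries with entries from a small alphabet, and spectral norm estimation from matrix-vector queries.
Their trace bound leaves open both ill-conditioned algorithms and algorithms that read the whole vector $\mA\vx$.
Like them, we hide a random Kronecker vector in Gaussian noise, in the tradition of \cite{SER17}.
Recent estimators with polynomial cost \cite{BKO26,CEMT26} use tensor train vectors, which lie outside this model.

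Our estimator is a sequential Monte Carlo sampler \cite{Neal01,DDJ06}, in the branching form of \cite{AV94}.
Existing analyses of such samplers typically assume that a Markov chain mixes, either globally \cite{EM13} or within modes whose weights persist as the temperature changes \cite{Schweizer12,MS22,LS24}.
Hypercontractive estimates have been used in those analyses as well.
Our contribution is to prove the needed estimate for every PSD matrix, with no mixing assumption and with the optimal constant.

\subsection{Our Contributions}

All of our rates come from one function.
If $\vv$ is uniform on the sphere of radius $\sqrt d$ in $\C^d$, then for $s>-1$,
\[
 m_d(s):=\E\,|[\vv]_1|^{2s}=d^s\prod_{j=1}^{d-1}\frac{j}{j+s}.
\]
The base in \cite{MA23} is $m_d(2)$. Ours are
\[
 \gamma_d:=\max_{0\le s\le1}\frac1{m_d(s)}
 \qquad\text{and}\qquad
 \alpha_d:=\max_{0\le s\le1/2}m_d(s)^{-1/(1+2s)}.
\]
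Both increase with $d$, and $1<\sqrt{\gamma_d}<\alpha_d$ (see Section~\ref{sec:prelims}).
In closed form, $\gamma_2=2/(e\ln2)$ and $\lim_{d\to\infty}\gamma_d=1/\min_{s>0}\Gamma(s)$.

\begin{table}[H]
\centering
\begin{tabular}{@{}llccc@{}}\toprule
Bound & Queries & Arbitrary $d$ & $d=2$ & $d\to\infty$\\ \midrule
Upper, \cite{MA23} & form & $2-\frac2{d+1}$ & $1.333\ldots$ & $2$\\[0.25em]
Upper, Theorem~\ref{thm:upper} & form & $\gamma_d$ & $1.061\ldots$ & $1.129\ldots$\\[0.25em]
Lower, Theorem~\ref{thm:forms} & form & $\gamma_d$ & $1.061\ldots$ & $1.129\ldots$\\[0.25em]
Lower, Theorem~\ref{thm:matvec} & matrix-vector & $\alpha_d$ & $1.034\ldots$ & $1.070\ldots$\\ \bottomrule
\end{tabular}
\caption{The base of the exponential in $k$ for estimating the trace of a worst-case PSD matrix to constant relative error. Polynomial factors in $k$ are ignored.}
\end{table}

Throughout, $O(\cdot)$ and $\Omega(\cdot)$ hide only absolute constants. We begin with the algorithm.

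\begin{theorem}\label{thm:upper}
Fix $\eps\in(0,1)$. There is an algorithm that, for every real or complex PSD matrix $\mA$, returns an estimate in $(1\pm\eps)\tr(\mA)$ with probability at least $\frac23$, using
$O\big(k^5\gamma_d^k\,\eps^{-2}\log(2/\eps)\big)$
queries of the form $\vx^\herm\mA\vx$.
\end{theorem}

Theorem~\ref{thm:upper} is proven in Sections~\ref{sec:variance} and~\ref{sec:cost}.
Its base is optimal for form queries. In fact, we find the complexity for every approximation factor $K\geq2$.
Say that an algorithm is a \emph{$K$-approximation} if, for every real symmetric PSD $\mA$, its output lies in $[\tr(\mA)/K,\,K\tr(\mA)]$ with probability at least $\frac23$.

\begin{theorem}\label{thm:forms}
Fix $K\ge2$ and let $Q_K:=\max_{0\le s\le1}K^{-2s}m_d(s)^{-k}$.
Every $K$-approximation that uses form queries needs $\Omega(Q_K)$ of them, and $O(k^7Q_K)$ of them suffice.
In particular, $\Omega(\gamma_d^k)$ form queries are needed to estimate the trace within a factor of $2$.
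\end{theorem}

The two halves of Theorem~\ref{thm:forms} are proven in Sections~\ref{sec:largeK} and~\ref{sec:forms}.
Matrix-vector queries reveal far more, but they give at most a quadratic speedup over Theorem~\ref{thm:upper} at constant accuracy.

\begin{theorem}\label{thm:matvec}
Fix $K\ge2$. Every $K$-approximation that uses matrix-vector queries needs $\Omega\big(\alpha_d^k/(Kk^{3/2})\big)$ of them.
\end{theorem}

Theorem~\ref{thm:matvec} is proven in Section~\ref{sec:matvec}.
It rules out the subexponential algorithm hoped for in \cite{MA23}, for every $d\ge2$.
We do not know where in $[\alpha_d,\gamma_d]$ the true base for matrix-vector queries lies.

\subsubsection{The Span of Kronecker Vectors}

An algorithm that has queried some vectors has in effect queried their span.
If the vectors are nearly dependent, the span contains unit vectors that are far from all of them.
This is where \cite{MSW25} use their conditioning assumption.
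We show that such spans are no better at detecting a random Kronecker vector.

\begin{theorem}\label{thm:span}
Let $V$ be spanned by at most $t$ Kronecker vectors.
Let $\vu=\vu_1\otimes\cdots\otimes\vu_k$, where the $\vu_i$ are independent and uniform on the sphere of radius $\sqrt d$ in $\C^d$.
Then for every $s\in(0,1)$, the orthogonal projection $\mP_V$ onto $V$ satisfies
$\E\norm{\mP_V\vu}^{2s}\le t\,m_d(s)^k$.
\end{theorem}

Equality holds when $V$ is spanned by one Kronecker vector and $t=1$.
We deduce Theorem~\ref{thm:span} from a matrix inequality.

\begin{theorem}\label{thm:khintchine}
Let $\mM_1,\dots,\mM_r$ be complex matrices of the same shape, and let $\mX=\sum_ig_i\mM_i$ for independent standard complex Gaussians $g_i$.
Then for every $s\in(0,1)$,
\[
 \E\tr\big[(\mX^\herm\mX)^s\big]\le\frac{\Gamma(1+s)}2\left(\tr\Big[\Big(\sum_i\mM_i\mM_i^\herm\Big)^s\Big]+\tr\Big[\Big(\sum_i\mM_i^\herm\mM_i\Big)^s\Big]\right).
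\]
\end{theorem}

Both theorems are proven in Section~\ref{sec:span}.
With $1$ in place of $\Gamma(1+s)$, Theorem~\ref{thm:khintchine} is just Jensen's inequality, the easy half of the noncommutative Khintchine inequality \cite{LPP91}.
We need the constant $\Gamma(1+s)<1$, which is attained when $r=1$.
Sharp constants are known for even Schatten exponents \cite{Buchholz01} and for the reverse inequality in the nuclear norm \cite{HM07}, but we have not found this one in the literature.

\subsubsection{Real Versus Complex Queries}

Our lower bounds allow complex queries, so they also hold for real ones.
In the other direction, the simulation of a complex query in \cite{MA23} takes $2^k$ real queries.
Polynomial interpolation, used as in Ben-Or's formula for the elementary symmetric polynomials (see \cite{NW96}), does much better.

\begin{lemma}\label{lem:real}
Every complex Kronecker vector is a linear combination of $k+1$ real Kronecker vectors.
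\end{lemma}
\begin{proof}
Write $\vx_j=\va_j+i\vb_j$ with $\va_j,\vb_j$ real.
The polynomial $\tau\mapsto\otimes_{j=1}^k(\va_j+\tau\vb_j)$ has degree at most $k$, so its value at $\tau=i$ is a linear combination of its values at $\tau=0,1,\dots,k$.
\end{proof}

So our upper bounds hold with real matrix-vector queries at the cost of a factor $k+1$, and with real form queries $\vy^\intercal\mA\vx$ at the cost of a factor $(k+1)^2$.

Lemma~\ref{lem:real} also shows why the vector $\vu$ in Theorem~\ref{thm:span} has to be complex.
For $d=2$, the unit vector $2^{-k/2}(1,i)^{\otimes k}$ has inner product of modulus $1$ with every real $\vu=\otimes_j\vu_j$ with $\norm{\vu_j}=\sqrt2$.
Hence $k+1$ real Kronecker vectors span a space with $\norm{\mP_V\vu}\ge1$ for all such $\vu$.

\section{Preliminaries}\label{sec:prelims}

Matrices and vectors are bold, $\norm{\cdot}$ is the Euclidean or operator norm, and $\norm{\cdot}_F$ is the Frobenius norm.
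A standard complex Gaussian has $\E|g|^2=1$.
A \emph{spherical} vector is uniform on the sphere of radius $\sqrt d$ in $\C^d$.
A \emph{random Kronecker vector} $\vx$ is the Kronecker product of $k$ independent spherical vectors.
It satisfies $\norm{\vx}^2=D$ and $\E[\vx\vx^\herm]=\mI$.
We write $\E_i$ for the average over $\vx_i$ alone, and we abbreviate $m_d$ to $m$.

\subsection{The Moment Function}

If $\vv$ is spherical, the vector of squared moduli of its entries, divided by $d$, is uniform on the simplex. This gives the formula for $m$.
We have $m(0)=m(1)=1$, and for $s\ge0$,
\begin{equation}\label{eq:convex}
 0<(\ln m)''(s)=\sum_{j=1}^{d-1}\frac1{(j+s)^2}\le\frac{\pi^2}6 .
\end{equation}
Thus $\gamma_d>1$.
Also $(\ln m)'(\frac12)=\ln d-\sum_{j=1}^{d-1}\frac1{j+1/2}>0$ by convexity of $1/x$.
So $m$ is minimized at some $s<\frac12$, which gives $\alpha_d>\sqrt{\gamma_d}$.
For $s\in[0,1]$,
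\begin{equation}\label{eq:ratio}
 1\le\frac{m_j(s)}{m_{j+1}(s)}=\frac{1+s/j}{(1+1/j)^s}\le\exp\Big(\frac1{2j^2}\Big),
\end{equation}
and $m_j(s)\to\Gamma(1+s)$ as $j\to\infty$.

A standard complex Gaussian vector in $\C^d$ equals $\sqrt\xi\,\vv$, with $\vv$ spherical and $\xi$ an independent scalar of mean $1$. Therefore
\begin{equation}\label{eq:radial}
 \Gamma(1+s)=m(s)\,\E[\xi^s].
\end{equation}
By Jensen's inequality, $m(s)\ge\Gamma(1+s)$ for $s\in[0,1]$, and $m(s)\le\Gamma(1+s)$ for all other $s>-1$.

\subsection{Moments of Quadratic Forms}

\begin{importedtheorem}[Berwald \cite{Berwald47}]
Let $\phi\ge0$ be concave on a convex body in $\R^n$, and let $\vw$ be uniform on that body.
Then $\big(\binom{n+s}{n}\E[\phi(\vw)^s]\big)^{1/s}$ is nonincreasing in $s>0$.
\end{importedtheorem}

\begin{lemma}\label{lem:berwald}
Let $\mB\in\C^{d\times d}$ be PSD and let $\vv$ be spherical.
Then $\big(\E[(\vv^\herm\mB\vv)^s]/m(s)\big)^{1/s}$ is nonincreasing in $s>0$, and equals $\tr(\mB)$ at $s=1$.
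\end{lemma}
\begin{proof}
After diagonalizing $\mB$, the form $\vv^\herm\mB\vv$ is a nonnegative linear function of a uniform point in a simplex of dimension $d-1$.
Apply Berwald's inequality, using $m(s)=d^s/\binom{d-1+s}{d-1}$.
\end{proof}

\section{The Variance of the Annealing Estimator}\label{sec:variance}

Assume $\mA\ne\mathbf0$. Fix a guess $z>0$ for the trace, and set
\[
 f(\vx):=\frac{\vx^\herm\mA\vx}z,\qquad \zeta:=\E[f]=\frac{\tr(\mA)}z .
\]
In this section, densities and expectations of functions refer to a random Kronecker vector.
The function $f$ is bounded, and it is positive almost everywhere.
With all factors but $\vx_i$ fixed, it is a PSD quadratic form in $\vx_i$.

An \emph{update} of factor $i$ at exponent $\theta\in(0,1]$ keeps the other factors and redraws $\vx_i$ with density proportional to $f^\theta$.
A \emph{sweep} updates the factors in the order $k,k-1,\dots,1$.
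Updates and sweeps preserve the measure with density $f^\theta$.
They act on functions by
\[
 \cG_i\eta:=\frac{\E_i[f^\theta\eta]}{\E_i[f^\theta]}\qquad\text{and}\qquad \cS_\theta:=\cG_k\cdots\cG_1 .
\]
For now we assume that updates are exact. Section~\ref{sec:cost} implements them with queries.

\begin{definition}[Annealing Estimator]
Fix $N>0$, and let $\theta_j:=j/k$.
Generation $\cX_0$ consists of a Poisson number, with mean $N$, of independent random Kronecker vectors.
For $j=1,\dots,k$, each particle $\vx\in\cX_{j-1}$ independently produces a Poisson number of copies of itself, with mean $f(\vx)^{1/k}$.
Each copy is moved by an independent sweep at exponent $\theta_j$, and the results form $\cX_j$.
The estimate is $\hat t:=z|\cX_k|/N$.
\end{definition}

By induction, the mean measure of $\cX_j$ has density $Nf^{\theta_j}$. In particular,
\begin{equation}\label{eq:mean}
 \E[\hat t]=\tr(\mA)\qquad\text{and}\qquad \E|\cX_j|=N\E[f^{\theta_j}]\le N\zeta^{\theta_j}.
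\end{equation}

A sweep may mix exponentially slowly, since $f$ can have many isolated peaks.
What we use instead is that a single sweep improves integrability.
The proof is the Bonami--Beckner tensorization argument via Minkowski's inequality, a tool also used in \cite{MA23}.
It survives here even though each $\cG_i$ depends on all of the other factors.

\begin{lemma}\label{lem:sweep}
Let $\theta\in(0,1]$ and $p\in(1,2]$. For every bounded $\eta\ge0$,
\[
 \E\big[f^{p\theta}(\cS_\theta\eta)^2\big]\le\Big(\frac{m(p\theta)}{m(\theta)^p}\Big)^k\Big(\E\big[f^\theta\eta^{2/p}\big]\Big)^p .
\]
\end{lemma}
\begin{proof}
Let $c:=m(p\theta)/m(\theta)^p$.
The function $\cG_i\eta$ does not depend on $\vx_i$, and $2/p\ge1$.
So Jensen's inequality and Lemma~\ref{lem:berwald} give
\[
 \E_i\big[f^{p\theta}(\cG_i\eta)^2\big]
 \le\frac{\E_i[f^{p\theta}]}{(\E_i[f^\theta])^p}\Big(\E_i\big[f^\theta\eta^{2/p}\big]\Big)^p
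 \le c\Big(\E_i\big[f^\theta\eta^{2/p}\big]\Big)^p .
\]
Put $\psi_i:=f^\theta(\cG_i\cdots\cG_1\eta)^{2/p}$, with $\psi_0=f^\theta\eta^{2/p}$.
Applied to $\cG_{i-1}\cdots\cG_1\eta$, the last display says that $\E_i[\psi_i^p]\le c\,(\E_i\psi_{i-1})^p$.
Let $a_i:=\E_{>i}\big[(\E_{\le i}\psi_i^p)^{1/p}\big]$, where the subscripts list the factors being averaged. Then
\[
 a_i\le c^{1/p}\,\E_{>i}\Big[\big(\E_{<i}(\E_i\psi_{i-1})^p\big)^{1/p}\Big]
 \le c^{1/p}\,\E_{>i}\E_i\Big[\big(\E_{<i}\psi_{i-1}^p\big)^{1/p}\Big]=c^{1/p}a_{i-1},
\]
where the second step is Minkowski's integral inequality.
Hence $a_k^p\le c^ka_0^p$, which is the claim.
\end{proof}

\begin{theorem}\label{thm:variance}
For every nonzero PSD $\mA$, the Annealing Estimator satisfies
\[
 \Var[\hat t]\le\frac{6(k+1)z^2}{N}\,\max_{0\le\theta\le1}\zeta^{2-\theta}m(\theta)^{-k}.
\]
\end{theorem}
\begin{proof}
Let $\eta_j(\vx)$ be the expected number of descendants in $\cX_k$ of a particle $\vx\in\cX_j$.
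Then $\eta_k=1$ and $\eta_{j-1}=f^{1/k}\,\cS_{\theta_j}\eta_j$.
The sums $\sum_{\vx\in\cX_j}\eta_j(\vx)$ form a martingale that ends at $|\cX_k|$.
Taking expectations shows that $\E[f^{\theta_j}\eta_j]=\zeta$ for all $j$.

Given the earlier generations, $\cX_j$ is a Poisson process.
So the conditional variance of the $j$th sum is the conditional expectation of $\sum_{\vx\in\cX_j}\eta_j(\vx)^2$.
Adding the variances of the initial term and of the increments,
\[
 \Var\big[|\cX_k|\big]=N\sum_{j=0}^kV_j,\qquad\text{where}\qquad V_j:=\E\big[f^{\theta_j}\eta_j^2\big].
\]
Let $b:=\pi^2/6$, so that $e^b<6$. It suffices to prove, by downward induction on $j$, that
\begin{equation}\label{eq:induction}
 V_j\le e^b\,\zeta^{2-\theta_j}\,m(\theta_j)^{-k}.
\end{equation}
This holds for $j=k$, since $V_k=\zeta$.
Suppose it holds for some $j\ge1$, and take $p=(j+1)/j$.
Then $p\theta_j=\theta_{j+1}$, where we allow $\theta_{k+1}=1+1/k$, and $V_{j-1}=\E[f^{\theta_{j+1}}(\cS_{\theta_j}\eta_j)^2]$.
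H\"older's inequality gives
\[
 \Big(\E\big[f^{\theta_j}\eta_j^{2/p}\big]\Big)^p\le\big(\E[f^{\theta_j}\eta_j]\big)^{2p-2}\,V_j^{2-p}=\zeta^{2/j}V_j^{1-1/j}.
\]
Combining this with Lemma~\ref{lem:sweep} and \eqref{eq:induction}, we get
\[
 V_{j-1}\le\Big(\frac{m(\theta_{j+1})}{m(\theta_j)^{1+1/j}}\Big)^k\zeta^{2/j}V_j^{1-1/j}
 \le e^{b(1-1/j)}\,\zeta^{2-\theta_{j-1}}\Big(\frac{m(\theta_{j+1})}{m(\theta_j)^2}\Big)^k .
\]
By \eqref{eq:convex}, $m(\theta_{j+1})m(\theta_{j-1})\le e^{b/k^2}m(\theta_j)^2$.
So the last factor is at most $e^{b/k}m(\theta_{j-1})^{-k}$.
Since $1/k\le1/j$, this proves \eqref{eq:induction} for $j-1$.
\end{proof}

\section{Cost of the Annealing Estimator}\label{sec:cost}

Two tasks remain: implementing updates and finding a good guess $z$.

\begin{lemma}\label{lem:update}
For $\delta\in(0,\frac12)$, an update can be simulated to total variation error $\delta$ with $O(\log(1/\delta))$ queries $\vx^\herm\mA\vx$ in expectation.
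\end{lemma}
\begin{proof}
We can evaluate a nonzero PSD form $\vv^\herm\mB\vv$ on $\C^d$, and we want a sample with density proportional to $y^\theta$, where $y:=\vv^\herm\mB\vv/\tr(\mB)$.
For spherical $\vv$, Lemma~\ref{lem:berwald} and \eqref{eq:radial} give $\E[y]=1$, $\E[y^\theta]\ge m(\theta)\ge\frac12$, and $\E[y^n]\le n!$ for integers $n\ge1$.
So $y$ has exponential tails, with absolute constants.

Let $L$ be a sufficiently large constant multiple of $\log(1/\delta)$, rounded up, and let $\beta$ be the average of $L$ independent values of $\vv^\herm\mB\vv$.
By Bernstein's inequality, $\beta/\tr(\mB)\in[\frac12,2]$ except with probability $e^{-\Omega(L)}$.
Now propose spherical vectors, accepting each with probability $\min\{1,\vv^\herm\mB\vv/(L\beta)\}^\theta$.
Give up after $L^2$ proposals, and in that case return the last one.

When $\beta$ is in the stated range, an accepted vector has density proportional to $\min\{y,L'\}^\theta$ for some $L'\in[L/2,2L]$.
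This is within $e^{-\Omega(L)}$ of the target in total variation.
Each proposal is accepted with probability $\Omega(1/L)$, so we give up with probability $e^{-\Omega(L)}$.
The expected number of queries is $O(L)+L^2e^{-\Omega(L)}=O(L)$.
\end{proof}

\begin{lemma}\label{lem:crude}
Let $\vx$ be a random Kronecker vector, and let $z_0:=10^4\pi^k\,\vx^\herm\mA\vx$.
With probability at least $0.98$, we have $\tr(\mA)\le z_0\le10^6\pi^k\tr(\mA)$.
\end{lemma}
\begin{proof}
Assume $\mA\ne\mathbf0$. By Markov's inequality, the upper bound fails with probability at most $0.01$.
For a nonzero PSD $\mB$ and a spherical $\vv$, Jensen's inequality over the eigendecomposition of $\mB$ gives
\[
 \E[(\vv^\herm\mB\vv)^{-1/2}]\le m(-\tfrac12)\tr(\mB)^{-1/2}\le\sqrt\pi\,\big(\E[\vv^\herm\mB\vv]\big)^{-1/2}.
\]
Averaging $\vx^\herm\mA\vx$ over one factor leaves a PSD form in the Kronecker product of the other factors.
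So we may apply this bound $k$ times to get $\E[(\vx^\herm\mA\vx)^{-1/2}]\le\pi^{k/2}\tr(\mA)^{-1/2}$.
By Markov's inequality, the lower bound fails with probability at most $0.01$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute $z_0$, and return $0$ if $z_0=0$. Almost surely this happens only when $\mA=\mathbf0$.
Assume that the conclusion of Lemma~\ref{lem:crude} holds, and for now assume that updates are exact.
When $\zeta\le1$, Theorem~\ref{thm:variance} gives
\begin{equation}\label{eq:simplevar}
 \Var[\hat t]\le6(k+1)\gamma_d^k\,\zeta z^2/N .
\end{equation}

Start from $z=z_0$ and run the estimator with $N=10^5(k+1)\gamma_d^k$.
As long as $\hat t\le z/4$, halve $z$ and run it again.
The values $\zeta\le1$ that can occur sum to at most $2$.
So by \eqref{eq:simplevar} and Chebyshev's inequality, with probability $0.99$ all runs with $\zeta\le1$ have error at most $z/8$.
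In that case we only halve $z$ when $\zeta\le\frac38$, and we stop after $O(k)$ runs with $\frac18<\zeta\le1$.

Finally, run the estimator with this $z$ and $N=10^4(k+1)\gamma_d^k/\eps^2$, and return the result.
By \eqref{eq:simplevar}, it lies in $(1\pm\eps)\tr(\mA)$ with probability $0.99$.

Call each update and each evaluation of $f$ a step.
By \eqref{eq:mean}, a run with $\zeta\le1$ takes $O(k^2N)$ steps in expectation.
So halting the algorithm after $U=O(k^4\gamma_d^k/\eps^2)$ steps adds at most $0.01$ to the failure probability.
Implementing updates by Lemma~\ref{lem:update} with $\delta=1/(100U)$ adds another $0.01$.
The expected number of queries is then $O(U\log U)$, and halting at $100$ times this bound adds another $0.01$.
Since $\log U=O(k\log(2/\eps))$, the theorem follows.
\end{proof}

\subsection{Large Approximation Factors}\label{sec:largeK}

For a coarse approximation, we only need to notice when the population explodes.

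\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:forms}]
Let $\Lambda:=10^6\pi^k$, and assume the conclusion of Lemma~\ref{lem:crude}, with $\mA\neq\mathbf 0$.
If $K^2\ge\Lambda$, return $z_0/K$.
Otherwise, let $R:=2\lceil\log_2\Lambda\rceil+1$ and $T:=100R(k+1)=O(k^2)$.
If $K^2\le4T$, use Theorem~\ref{thm:upper} with $\eps=\frac12$, noting that $\gamma_d^k\le K^2Q_K$.

In the remaining case, run the estimator with $N=10^4(k+1)Q_K$ and $z=2^{-r}z_0$, for $r=0,1,\dots,R-1$ in turn.
As soon as some run would create more than $TN$ particles in total, stop and return $Kz$.
By \eqref{eq:mean} and Markov's inequality, with probability $0.99$ we do not stop in a run with $\zeta\le1$.
One value of $r$ has $K^2/2<\zeta\le K^2$.
For that run, Theorem~\ref{thm:variance} gives $\Var[\hat t]\le12(k+1)Q_K\tr(\mA)^2/N$.
So with probability $0.99$ it would have $|\cX_k|\ge\zeta N/2>TN$.
We therefore stop with $1<\zeta\le K^2$, and then $Kz$ is within a factor $K$ of the trace.
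There are $O(kRTN)=O(k^5Q_K)$ steps, and as above each costs $O(k)$ queries.
\end{proof}

\section{Projecting onto the Span of Kronecker Vectors}\label{sec:span}

We prove Theorem~\ref{thm:khintchine} by a maximum principle, treating both sides as functions of the covariance of the Gaussian coefficients.

Fix $s\in(0,1)$ and linearly independent matrices $\mM_1,\dots,\mM_r$.
For a PSD matrix $\mSig\in\C^{r\times r}$, let $\mX=\sum_ig_i\mM_i$, where $\vg$ is a circular complex Gaussian vector with $\E[\vg\vg^\herm]=\mSig$. Set
\[
 \mR(\mSig):=\E[\mX\mX^\herm]=\sum_{i,j}[\mSig]_{ij}\mM_i\mM_j^\herm,
 \qquad
 \mC(\mSig):=\E[\mX^\herm\mX]=\sum_{i,j}[\mSig]_{ij}\mM_j^\herm\mM_i ,
\]
and define three continuous functions, each homogeneous of degree $s$:
\[
 \Psi(\mSig):=\E\tr[(\mX^\herm\mX)^s],\qquad
 \Phi(\mSig):=\tfrac12\tr[\mR(\mSig)^s]+\tfrac12\tr[\mC(\mSig)^s],\qquad
 \chi(\mSig):=(\tr\mR(\mSig))^s .
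\]
Compressing the $\mM_i$ to the ranges of $\mR:=\mR(\mI)$ and $\mC:=\mC(\mI)$ changes none of these functions.
So we may assume that $\mR$ and $\mC$ are invertible, and then all three functions are smooth near $\mI$.

Let $\{\mH_\ell\}$ be an orthonormal basis of the Hermitian $r\times r$ matrices.
For a function $F$ with Hessian $F''$ at $\mI$, define the wave operator
\[
 \cL F:=\sum_\ell F''[\mH_\ell,\mH_\ell]-F''[\mI,\mI].
\]
If we extend $F''$ to a complex bilinear form, then the sum over $\ell$ equals $\sum_{i,j}F''[\ve_i\ve_j^\intercal,\ve_j\ve_i^\intercal]$.

\begin{lemma}\label{lem:wave}
We have $\cL\Psi=0$ and $\cL\Phi\le0$. If $r\ge2$, then $\cL\chi>0$.
\end{lemma}
\begin{proof}
The Fourier transform of the density of $\vg$ is $\exp(-\vw^\herm\mSig\vw)$, in a suitable normalization.
It is annihilated by $\cL$, because $\sum_\ell(\vw^\herm\mH_\ell\vw)^2=\norm{\vw}^4$.
So $\cL$ annihilates the density itself, and differentiating under the integral gives $\cL\Psi=0$.

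Next, $\chi(\mSig)=(\tr(\mSig\mW))^s$, where $\mW$ is the positive definite Gram matrix of the $\mM_i$. So for $r\ge2$,
\[
 \cL\chi=s(1-s)(\tr\mW)^{s-2}\big((\tr\mW)^2-\tr(\mW^2)\big)>0 .
\]

We turn to $\Phi$. Let $d\mu(\lambda):=\frac{\sin\pi s}\pi\lambda^{s-1}d\lambda$ on $(0,\infty)$, so that $x^{s-1}=\int\frac{d\mu(\lambda)}{x+\lambda}$.
Write $\mS:=(\mR+\lambda\mI)^{-1}$ and $\mT:=(\mC+\lambda\mI)^{-1}$.
For Hermitian $\mY$,
\[
 \frac{d^2}{d\tau^2}\Big|_{\tau=0}\tr[(\mR+\tau\mY)^s]=-s\int\tr(\mS\mY\mS\mY)\,d\mu .
\]
Also, $\sum_{i,j}\tr(\mS\mM_i\mM_j^\herm\mS\mM_j\mM_i^\herm)=\norm{\sum_i\mM_i^\herm\mS\mM_i}_F^2$.
Treating $\mC$ in the same way, we find
\[
 -\frac2s\cL\Phi=\int\Big(\norm{\textstyle\sum_i\mM_i^\herm\mS\mM_i}_F^2+\norm{\textstyle\sum_i\mM_i\mT\mM_i^\herm}_F^2-\norm{\mS\mR}_F^2-\norm{\mT\mC}_F^2\Big)\,d\mu .
\]
Hermitian matrices satisfy $\norm{\mY}_F^2\ge2\tr(\mY\mZ)-\norm{\mZ}_F^2$.
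Apply this to the first term with $\mZ=\mT\mC$, and to the second term with $\mZ=\mS\mR$. We get
\[
 -\frac1s\cL\Phi\ge\int\Big(\sum_i\tr(\mM_i^\herm\mS\mM_i\mT\mC)+\sum_i\tr(\mM_i\mT\mM_i^\herm\mS\mR)-\norm{\mS\mR}_F^2-\norm{\mT\mC}_F^2\Big)\,d\mu .
\]
Choose bases in which $\mR$ and $\mC$ are diagonal, with eigenvalues $x_a$ and $y_b$, and let $v_{ab}:=\sum_i|[\mM_i]_{ab}|^2$.
Then $\sum_bv_{ab}=x_a$ and $\sum_av_{ab}=y_b$.
So the right-hand side equals $\sum_{a,b}v_{ab}\,J(x_a,y_b)$, where
\begin{align*}
 J(x,y)&:=\int\Big(\frac{x+y}{(x+\lambda)(y+\lambda)}-\frac x{(x+\lambda)^2}-\frac y{(y+\lambda)^2}\Big)\,d\mu\\
 &\phantom{:}=(x+y)\,\frac{y^{s-1}-x^{s-1}}{x-y}-(1-s)(x^{s-1}+y^{s-1})
\end{align*}
for $x\neq y$, and $J(x,x)=0$. Writing $x/y=e^{2u}$, this becomes
\[
 J(x,y)=(x^{s-1}+y^{s-1})\Big(\frac{\tanh((1-s)u)}{\tanh u}-(1-s)\Big).
\]
This is nonnegative, because $\tanh$ is odd and is concave on $[0,\infty)$. Hence $\cL\Phi\le0$.
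\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:khintchine}]
Both sides depend only on the law of $\mX$, so we may assume that the $\mM_i$ are linearly independent.
Then $\Phi(\mSig)>0$ for all $\mSig\ne\mathbf0$.
Fix $\delta>0$, and let $\kappa$ be the maximum of $(\Psi+\delta\chi)/\Phi$ over nonzero PSD matrices.
By homogeneity and compactness, it is attained at some $\mSig_0$.

Write $\mSig_0=\mZ\mZ^\herm$, where $\mZ$ has $r'$ linearly independent columns.
Restricting the three functions to covariances $\mZ\mSig\mZ^\herm$ amounts to replacing the $\mM_i$ by the $r'$ linearly independent matrices $\sum_i[\mZ]_{ia}\mM_i$.
After this replacement, $\Delta:=\Psi+\delta\chi-\kappa\Phi$ is nonpositive and vanishes at all positive multiples of $\mI$.
So its Hessian at $\mI$ is negative semidefinite and has $\Delta''[\mI,\mI]=0$. Therefore $\cL\Delta\le0$.
If $r'\ge2$, then Lemma~\ref{lem:wave} gives $\cL\Delta>0$, a contradiction.

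So $r'=1$, and at $\mSig_0$ the matrix $\mX$ is a standard complex Gaussian times a fixed matrix.
Hence $\Psi(\mSig_0)=\Gamma(1+s)\Phi(\mSig_0)$.
Moreover $\chi\le\Phi$, since $x^s$ is subadditive.
Thus $\kappa\le\Gamma(1+s)+\delta$, and letting $\delta\to0$ completes the proof.
\end{proof}

We now apply this inequality once for each Kronecker factor.

\begin{proof}[Proof of Theorem~\ref{thm:span}]
We prove a stronger statement by induction on $k$. Let
\begin{equation}\label{eq:tterm}
 \mX=\sum_{j=1}^t\Big(\prod_{i=1}^k(\vx_i^{(j)})^\herm\vu_i\Big)\va_j\vb_j^\herm
\end{equation}
for arbitrary fixed vectors $\vx_i^{(j)}\in\C^d$ and $\va_j,\vb_j$. We claim that
\begin{equation}\label{eq:tensorized}
 \E\tr[(\mX^\herm\mX)^s]\le t^{1-s}\,m(s)^k\,\big(\E\norm{\mX}_F^2\big)^s .
\end{equation}
For $k=0$ this is H\"older's inequality, since $\mX$ has rank at most $t$.

For $k\ge1$, write $\mX=\sum_{\ell=1}^d[\vu_k]_\ell\mM_\ell$, where the $\mM_\ell$ depend on $\vu_1,\dots,\vu_{k-1}$.
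Let $\mY$ place the $\mM_\ell$ side by side, and let $\mZ$ stack them vertically.
By \eqref{eq:radial}, Theorem~\ref{thm:khintchine} holds for spherical coefficients with $m(s)$ in place of $\Gamma(1+s)$. So
\[
 \E_k\tr[(\mX^\herm\mX)^s]\le\tfrac12m(s)\big(\tr[(\mY^\herm\mY)^s]+\tr[(\mZ^\herm\mZ)^s]\big).
\]
Both $\mY$ and $\mZ$ have the form \eqref{eq:tterm} with $k-1$ factors and the same $t$.
For $\mY$ we replace $\vb_j$ by $\vx_k^{(j)}\otimes\vb_j$, and for $\mZ$ we replace $\va_j$ by $\overline{\vx_k^{(j)}}\otimes\va_j$.
Also $\E\norm{\mY}_F^2=\E\norm{\mZ}_F^2=\E\norm{\mX}_F^2$.
The induction hypothesis now gives \eqref{eq:tensorized}.

Finally, let $V$ be spanned by the Kronecker vectors $\vx^{(1)},\dots,\vx^{(t)}$.
The rows of $\mP_V$ are combinations of the $(\vx^{(j)})^\herm$, so $\mP_V=\sum_j\va_j(\vx^{(j)})^\herm$ for some $\va_j$.
Thus the one-column matrix $\mX=\mP_V\vu$ has the form \eqref{eq:tterm}, and $\E\norm{\mX}_F^2=\dim V\le t$.
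Apply \eqref{eq:tensorized}.
\end{proof}

\section{A Matching Lower Bound for Form Queries}\label{sec:forms}

Both of our lower bounds hide a shift in Gaussian noise. We handle adaptivity with a standard stopping argument.

\begin{lemma}\label{lem:shift}
Let $\vg$ be a standard Gaussian vector in a finite-dimensional real inner product space.
A procedure chooses subspaces $E_1\subseteq\cdots\subseteq E_q$ and observes the projection of its input onto each.
Each subspace may depend on a random seed and on the earlier observations.
Write $\Pr_{\vh}$ for probabilities when the input is $\vg+\vh$.
Then every event $\cE$ determined by the seed and the observations satisfies
\[
 \Pr\nolimits_{\mathbf0}[\cE]-\Pr\nolimits_{\vh}[\cE]\le\Pr\nolimits_{\mathbf0}\big[\norm{\mP_{E_q}\vh}>\tfrac1{10}\big]+\tfrac1{20}.
\]
\end{lemma}
\begin{proof}
Modify the procedure so that it aborts rather than observe a subspace with $\norm{\mP_{E_i}\vh}>\frac1{10}$.
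The new information at step $i$ is the projection of the input onto $E_i\cap E_{i-1}^\perp$.
Given the past, it is a standard Gaussian in that subspace, shifted by the projection of $\vh$ when the input is $\vg+\vh$.
By the chain rule, the KL divergence between the two modified transcripts is at most $\frac12(\frac1{10})^2$.
By Pinsker's inequality, their total variation distance is at most $\frac1{20}$.
Apply this to the event that $\cE$ occurs without an abort.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:forms}]
Consider a $K$-approximation that makes $q$ form queries, and fix $s\in(0,1)$.
View $\C^D$ as $\R^{2D}$, and let $\vg$ be a standard Gaussian vector in that real space, so that $\E\norm{\vg}^2=2D$.
Let $\vu$ be an independent random Kronecker vector.
Set $\va=\vg+\vh$, where either $\vh=\mathbf0$ or $\vh=30K\vu$, and run the algorithm on
\[
 \mA:=\tfrac12\big(\va\va^\herm+\overline{\va}\,\overline{\va}^\herm\big).
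\]
This matrix is real, symmetric and PSD, with trace $\norm{\va}^2$.
The value of $\vy^\herm\mA\vx$ is determined by the inner products of $\va$ with $\vx,\vy,\overline\vx,\overline\vy$.
So we can simulate the algorithm as in Lemma~\ref{lem:shift}, with $E_q$ the complex span $V$ of at most $4q$ Kronecker vectors.

With probability at least $0.98$, we have $\norm{\vg}\le10\sqrt D$.
Then the trace is at most $100D$ in the first case and at least $400K^2D$ in the second.
Let $\cE$ be the event that the output is at most $100KD$.
It has probability at least $0.65$ in the first case and, for every $\vu$, at most $0.36$ in the second.
When $\vh=\mathbf0$, the space $V$ is independent of $\vu$.
Averaging Lemma~\ref{lem:shift} over $\vu$, and using Markov's inequality with Theorem~\ref{thm:span}, we get
\[
 0.24\le\Pr\nolimits_{\mathbf0}\big[30K\norm{\mP_V\vu}>\tfrac1{10}\big]\le(300K)^{2s}\cdot4q\,m(s)^k .
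\]
Taking the supremum over $s$ gives $q=\Omega(Q_K)$.
\end{proof}

\section{A Lower Bound for Matrix-Vector Queries}\label{sec:matvec}

The matrix in Section~\ref{sec:forms} has rank two, so it is easy for matrix-vector queries.
Adding isotropic noise of comparable trace to $\vu\vu^\herm$ is not a safe remedy, since the response $\mA\vx$ can still expose the direction $\vu$.
We therefore build the noise from many \emph{decoys} $\vu^{(1)},\dots,\vu^{(n)}$, and plant one of them.
The algorithm may know all of the decoys, so we need a bound that holds for all spans at once.

\begin{importedtheorem}[{\cite[Theorem 2.2]{GJ95} and \cite[Theorem 8.3.23]{Vershynin18}}]\label{imp:vc}
Consider a family of sets indexed by $p$ real parameters, where membership is decided by one polynomial inequality of degree at most $\Delta$ in the parameters and the point.
Its VC dimension is at most $2p\log_2(8e\Delta)$.
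For a family of VC dimension at most $v$, where $v\ge1$, and $n$ iid points, the largest difference between the empirical frequency of a set and its probability has expectation $O(\sqrt{v/n})$.
\end{importedtheorem}

\begin{lemma}\label{lem:decoys}
Let $1\le t\le2^k$ and $s\in(0,1)$, and let $n:=C\,tk^2d$ for a sufficiently large integer constant $C$.
For every $\tau>0$, there is a matrix
$\mF=[\vu^{(1)}\cdots\vu^{(n)}\ \vw^{(1)}\cdots\vw^{(n)}]\in\C^{D\times2n}$,
with columns of norm $\sqrt D$, such that every space $V$ spanned by at most $t$ Kronecker vectors satisfies:
\begin{enumerate}
\item the fraction of indices $j$ with $\norm{\mP_V\vu^{(j)}}^2>\tau$ is at most $t\,m(s)^k\tau^{-s}+0.01$;
\item $\norm{\mF^\herm\vy}^2\ge\frac n4\norm{\vy}^2$ for all $\vy\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw the $\vu^{(j)}$ as random Kronecker vectors, and draw the $\vw^{(j)}$ uniformly from the sphere of radius $\sqrt D$ in $\C^D$, all independently.
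By adding standard basis vectors to $V$, we may assume that it has a basis of exactly $t$ Kronecker vectors $\vx^{(1)},\dots,\vx^{(t)}$.
These are described by $2tkd$ real parameters.

The condition $\norm{\mP_V\vu}^2>\tau$ is equivalent to
\[
 \det\mathrm{Gram}(\vx^{(1)},\dots,\vx^{(t)},\vu)<(\norm{\vu}^2-\tau)\det\mathrm{Gram}(\vx^{(1)},\dots,\vx^{(t)}),
\]
which is a polynomial inequality of degree at most $2tk+2$.
By Theorem~\ref{thm:span}, it holds for a random Kronecker vector with probability at most $t\,m(s)^k\tau^{-s}$.

Every $\vy\in V$ is a sum of $t$ Kronecker vectors.
So $|\vw^\herm\vy|^2>\norm{\vy}^2$ is a polynomial inequality of degree at most $2k+2$, again with $2tkd$ real parameters.
For $\vy\ne\mathbf0$, it holds for a uniform $\vw$ with probability $(1-1/D)^{D-1}\ge1/e$.

Since $\log(tk)=O(k)$, both families have VC dimension $O(tk^2d)$.
By Imported Theorem~\ref{imp:vc}, with positive probability all of their empirical frequencies are within $0.01$ of the true probabilities.
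This gives both claims, as $1/e-0.01>\frac14$.
\end{proof}

The argument for the second claim is the small-ball method of \cite{KM15}.

\begin{proof}[Proof of Theorem~\ref{thm:matvec}]
Consider a $K$-approximation that makes $q\ge1$ matrix-vector queries.
Let $t:=2q$. We may assume $t\le2^k$, since $\alpha_d<2$.
Fix $s\in(0,\frac12]$, and take $n$ and $\mF$ from Lemma~\ref{lem:decoys} with $\tau:=(1200K^2n)^{-2}$.

Let $\mG$ be a standard Gaussian element of the real space of Hermitian $2n\times2n$ matrices, with the Frobenius inner product.
This is a GUE matrix, whose norm concentrates around $2\sqrt{2n}$.
So $\norm{\mG}\le5\sqrt n$ with probability at least $0.99$, provided that $C$ is large.
Let $j$ be uniform in $\{1,\dots,n\}$, and let either $\mH=\mathbf0$ or $\mH=40K^2n^{3/2}\ve_j\ve_j^\intercal$.
We run the algorithm on
\[
 \mA:=\tfrac12(\mB+\overline\mB),\qquad\text{where}\qquad\mB:=\mF\big(5\sqrt n\,\mI+\mG+\mH\big)\mF^\herm .
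\]
If $\mA$ is not PSD, we still stop the algorithm after $q$ queries, and its output may be arbitrary.

When $\norm{\mG}\le5\sqrt n$, the matrix $\mA$ is real, symmetric and PSD.
Its trace is at most $10\sqrt n\norm{\mF}_F^2=20n^{3/2}D$ in the first case, and at least $40K^2n^{3/2}D$ in the second.
Let $\cE$ be the event that the output is at most $20Kn^{3/2}D$.
It has probability at least $0.65$ in the first case and, for every $j$, at most $0.36$ in the second.

Next we put the algorithm in the form of Lemma~\ref{lem:shift}.
We have $\mA\vx=\frac12(\mB\vx+\overline{\mB\overline\vx})$.
Let $V$ be the span of the queries so far and their conjugates, and let $U:=\mF^\herm V$.
The responses are determined by $(\mG+\mH)\mP_U$.
That matrix is determined by the orthogonal projection of $\mG+\mH$ onto
\[
 E:=\{\mY=\mY^\herm:\ \mP_{U^\perp}\mY\mP_{U^\perp}=\mathbf0\},
\]
because this projection is $\mY\mapsto\mY-\mP_{U^\perp}\mY\mP_{U^\perp}$.
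These spaces $E$ grow with each query.

The projection of $\ve_j\ve_j^\intercal$ onto $E$ has squared norm $1-(1-\norm{\mP_U\ve_j}^2)^2\le2\norm{\mP_U\ve_j}^2$.
By the second part of Lemma~\ref{lem:decoys},
\[
 \norm{\mP_U\ve_j}^2=\sup_{\mathbf0\ne\vy\in V}\frac{|(\vu^{(j)})^\herm\vy|^2}{\norm{\mF^\herm\vy}^2}\le\frac4n\norm{\mP_V\vu^{(j)}}^2 .
\]
So the projection of the planted shift has squared norm at most $12800K^4n^2\norm{\mP_V\vu^{(j)}}^2$.
This exceeds $\frac1{100}$ only if $\norm{\mP_V\vu^{(j)}}^2>\tau$.

When $\mH=\mathbf0$, the final space $V$ is independent of $j$.
Averaging Lemma~\ref{lem:shift} over $j$, and using the first part of Lemma~\ref{lem:decoys}, we obtain
\[
 0.24\le t\,m(s)^k\,(1200K^2n)^{2s}+0.01 .
\]
Substitute $n=Ctk^2d$. Since $2s/(1+2s)\le\frac12$, this gives
\[
 q=\Omega\bigg(\frac{m_d(s)^{-k/(1+2s)}}{Kk\sqrt d}\bigg).
\]
Optimizing over $s$ proves the theorem when $d\le k+1$.

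If $d>k+1$, embed $\C^{k+1}$ into $\C^d$ in each factor and pad the input with zeros.
This preserves the trace, and each query to the padded matrix takes one Kronecker query to the original.
So the bound for dimension $k+1$ applies.
By \eqref{eq:ratio}, $m_{k+1}(s)^k\le\sqrt e\,m_d(s)^k$, which completes the proof.
\end{proof}

\section{Conclusion}

Trace estimation with Kronecker-structured queries has exponential complexity in $k$, but the base is much smaller than the variance of Hutchinson's Estimator suggests.
For form queries, the base is exactly $\gamma_d$.

Several questions remain.
The main one is the exact base for matrix-vector queries, which we have only placed in $[\alpha_d,\gamma_d]$.
Our algorithm ignores everything in $\mA\vx$ except $\vx^\herm\mA\vx$, and our lower bound spends part of the trace on decoys, so either side could move.
We have also not determined the joint dependence on $k$ and $\eps$ when $\eps$ is exponentially small.
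Lastly, the polynomial factors in Theorem~\ref{thm:upper} are large.
Reducing them would be necessary before annealing could compete with Hutchinson's Estimator at moderate values of $k$.

\end{document}
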